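\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}

\title{Worst-Case Dynamic Connectivity, Minimum Spanning Tree,\\ and 2-Edge Connectivity without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meierhans, Probst Gutenberg, and Yeh recently proved that connectivity, minimum spanning tree, and $2$-edge connectivity can be maintained with polylogarithmic worst-case update time against an adaptive adversary. We give a short proof of their theorem that uses neither expander decomposition nor expander pruning.

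One construction solves all three problems. Each non-tree edge receives a \emph{pseudo-cycle}: a bundle of random walks that need not close up, but that behaves like a cycle on any fixed cut. The only data structures we import are dynamic trees.
\end{abstract}

\section{Introduction}

We consider three problems on an $n$-vertex graph $G$ that undergoes edge insertions and deletions.
\begin{itemize}
\item \emph{Connectivity:} maintain a maximal spanning forest, and answer whether two given vertices, or all vertices, are connected.
\item \emph{Minimum Spanning Tree (MST):} the edges have weights, and the maintained forest must have minimum weight.
\item \emph{2-Edge Connectivity:} answer whether two given vertices, or all vertices, are connected and remain so after the removal of any single edge.
\end{itemize}
We give a new proof of the main theorem of Meierhans, Probst Gutenberg, and Yeh \cite{MPY26}. Throughout, $\tO(\cdot)$ hides factors polylogarithmic in $n$, which we do not try to optimize.

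\begin{theorem}\label{thm:main}
Connectivity, Minimum Spanning Tree, and 2-Edge Connectivity have randomized fully-dynamic algorithms with $\tO(1)$ worst-case time per update and query. Against an adaptive adversary, each update succeeds with high probability. The algorithms for Connectivity and Minimum Spanning Tree never answer incorrectly: if they fail, they report it.
\end{theorem}

The proof in \cite{MPY26} builds on expander decomposition \cite{SW19}, on worst-case expander pruning \cite{MPS26}, and, to detect failures, on the connectivity algorithm of \cite{MP26}. It develops one dynamic sparsifier for MST and another for $2$-edge connectivity, and places them in a hierarchy that is then de-amortized. We need none of these three results. We prove one static theorem (Theorem~\ref{thm:static}) from elementary probability, and use it in an algorithm that is worst-case from the start.

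Two properties outside the statement of Theorem~\ref{thm:main} are not recovered. In \cite{MPY26}, randomness is confined to static expander decomposition, which gives a route to deterministic algorithms; our use of randomness is essential. Also, we use the standard notion of an adaptive adversary, who sees all outputs but not the random bits \cite{NS17}, whereas the algorithm of \cite{MP26} even tolerates an adversary who reads its memory.

\subsection{Previous Work}

\paragraph{Connectivity.} Polylogarithmic amortized bounds are due to \cite{HK99,HLT01}. Kapron, King, and Mountjoy \cite{KKM13} obtained a polylogarithmic worst-case bound with a Monte Carlo algorithm whose forest must be hidden from the adversary. A Las Vegas algorithm with a public forest was given in \cite{MP26}. That paper also observes that a low-congestion embedding of a graph into a sparse subgraph would suffice, and leaves open how to compute one in nearly-linear time. Our pseudo-cycles are a substitute for such an embedding.

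\paragraph{Minimum Spanning Tree.} Frederickson's $O(\sqrt m)$ worst-case bound for $m$-edge graphs \cite{Fre85} was eventually improved to $n^{o(1)}$ using expanders \cite{W17,NSW17}, and then to $\tO(1)$ in \cite{MPY26}, which is the work closest to ours. Our Lemma~\ref{lem:split} is a variant of its balanced/unbalanced recursion, which in turn builds on \cite{W17}. In particular, keeping one lightest edge from each vertex into a large cluster is an idea of \cite{MPY26}. So are contracting pieces of the tree beforehand, and detecting failures by monitoring the connectivity of the clusters.

\paragraph{2-Edge Connectivity.} The usual approach records which tree edges are covered by non-tree edges \cite{Fre97,HLT01}. Subpolynomial worst-case bounds follow from \cite{JS21,JST24}. As in \cite{MPY26}, we store the covering information in counters along tree paths.

\paragraph{Other Ideas We Use.} It is well known that adaptivity does not help the adversary when outputs are unique; see \cite{NS17}. Entropy growth is a classical way to compare random walks from neighboring vertices \cite{BDKY15}, and it also appears in cut-matching games \cite{KKOV07}. Hashing $\ell_1$ with Cauchy variables is from \cite{Ind06,DIIM04}. Storing sampled walks and reacting when an update hits them appears in \cite{DGGP19}. Our background jobs are a form of the logarithmic method \cite{OvL81}.

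\section{Overview}

\paragraph{Only Few Cuts Matter.} After breaking ties, the minimum spanning forest is unique, and so is the answer to every query. We may therefore assume that the updates are fixed in advance. Then the whole sequence of minimum spanning trees is fixed as well. These trees have only polynomially many fundamental cuts, and the algorithm only has to be right about those.

\paragraph{Cycles as Certificates.} Suppose that every non-tree edge $f$ lies on a known cycle whose other edges are tree edges or lighter than $f$. While this cycle is intact, $f$ cannot enter the tree. If every edge lies on only $\tO(1)$ of the cycles, then a deletion leaves only $\tO(1)$ candidates for the replacement edge, and we can try them all. The candidates then need new certificates, which we compute in batches in the background.

\paragraph{Pseudo-Cycles.} We do not know how to find such cycles quickly. But the argument uses only that a cycle leaves a vertex set $S$ as often as it enters it. Suppose that random walks from the two ends of $f$ have almost the same final distribution. Sample $O(\log n)$ walks from each end and join them through $f$. The resulting walks will rarely be closed. Still, for any fixed $S$, about as many of them start in $S$ as end in $S$, and this is enough. The same property shows that an edge carrying a large net number of these walks is not a bridge, which gives $2$-edge connectivity. Congestion is low because a doubly stochastic walk spreads its load evenly.

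\paragraph{Finding Them.} Entropy is at most logarithmic, so it grows very little in a typical step of a polylogarithmically long walk. This forces the walks from the two ends of most edges to have close distributions, in every graph of small degree. Hashing the distributions yields clusters. A binary search over the weights then lets us restrict the walks to light edges.

\section{Preliminaries}

\paragraph{Graphs.} The input graph is simple; auxiliary graphs may have loops and parallel edges. Ties between weights are broken by a fixed order on edge names, and in the unweighted problems all weights are equal. For a spanning tree $T$, we write $T[u,v]$ for the $u$-to-$v$ path. The \emph{cut of} $e\in T$ is the partition of the vertices given by $T-e$. If an edge of the MST is deleted, the new MST is obtained by adding the lightest remaining edge across its cut.

For a family $Q$ of walks and an oriented edge $e$, let $\varphi_Q(e)$ be the number of forward traversals of $e$ minus the number of backward traversals. If the edges crossing a vertex set $S$ are oriented out of $S$, then
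\begin{equation}\label{eq:flow}
\sum_{e\text{ crossing }S}\varphi_Q(e)=\#\{\text{walks starting in }S\}-\#\{\text{walks ending in }S\}.
\end{equation}

\paragraph{Parameters.} Until Section~\ref{sec:final}, a known number $N=\mathrm{poly}(n)$ bounds the number of vertices plus the number of updates. We set
\[
\lambda=\lceil\log_2N\rceil,\qquad z=32\lambda,\qquad R=C\lambda,\qquad \ell=2^{11}R^4z^4\lambda .
\]
With high probability (w.h.p.) means with probability $1-N^{-c}$, where $c$ can be made any constant by choosing the constant $C$ large. We freely take union bounds over $\mathrm{poly}(N)$ events.

\paragraph{Adaptive Adversaries.} An adaptive adversary chooses each operation after seeing all earlier outputs. Our time bounds always hold, so running times can be padded and reveal nothing.

\begin{observation}\label{obs:adaptive}
Suppose that each correct output is determined by the operations so far. If an algorithm errs or reports failure with probability at most $p$ on every fixed sequence of operations, then the same holds against an adaptive adversary.
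\end{observation}
\begin{proof}
Fix the adversary's coins and consider the sequence it produces when it always receives correct outputs. For every choice of the algorithm's coins, the run on this fixed sequence and the run against the adversary agree up to and including the first error or failure.
\end{proof}

\paragraph{Dynamic Trees.} We use two standard deterministic structures for a forest under links and cuts. Both take $\tO(1)$ worst-case time per operation.
\begin{itemize}
\item \emph{Top trees} \cite{AHLT05} test connectivity, find the heaviest edge of a path, and find lowest common ancestors with respect to a given root. They also keep an integer counter on each edge, add a value to all counters on a path, and return the minimum counter on a path or in a tree.
\item \emph{Euler tour trees} \cite{HK99,Tar97} store each tree as a closed walk that traverses every edge once in each direction and a formal loop at every vertex once. They return the position in this list of a vertex (that is, of its loop) or of a directed edge. They also count the marked vertices of a tree.
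\end{itemize}
Position queries only read memory. We keep the history of every memory cell in a balanced search tree \cite{DSST89}, so read-only queries can be put to any earlier version in $\tO(1)$ time.

\paragraph{Probability.} Let $h$ denote Shannon entropy in nats. Applying Pinsker's inequality to $p$ and to $q$, each against $(p+q)/2$, gives
\begin{equation}\label{eq:pinsker}
h\Big(\frac{p+q}2\Big)\ \ge\ \frac{h(p)+h(q)}2+\frac{\|p-q\|_1^2}{8}.
\end{equation}
A standard Cauchy variable $Z$ has $\Pr[|Z|<1]=1/2$ and $\E|Z|^{1/2}=\sqrt2$. If $g$ is a vector of independent copies of $Z$, then $\langle x,g\rangle$ is distributed as $\|x\|_1Z$.

\section{Pseudo-Cycles of Low Congestion}\label{sec:static}

In this section, $T$ is a spanning tree on a vertex set $V$, accessible through position queries, and $X$ is a set of at most $N$ further edges.

\begin{definition}[Pseudo-cycle]
A \emph{pseudo-cycle} of $f\in X$ is a family of $R$ walks. Each of them traverses $f$ exactly once, all in the same direction, and otherwise uses only edges of $T$ and edges of $X$ lighter than $f$. It is \emph{balanced} on $S\subseteq V$ if the number of its walks starting in $S$ and the number ending in $S$ differ by less than $R/2$.
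\end{definition}

\begin{theorem}\label{thm:static}
In time $\tO(|X|)$, we can compute for every $f\in X$ a pseudo-cycle $Q_f$ and an implicit \emph{watch set} $W_f\subseteq T\cup X$ containing all edges of $Q_f$, such that:
\begin{enumerate}
\item each $Q_f$ is made of $\tO(1)$ edges of $X$ and $\tO(1)$ paths of $T$, given by their ends;
\item each edge lies in at most $\kappa=\tO(1)$ watch sets, which can be listed in time $\tO(1)$;
\item for every fixed $S\subseteq V$, w.h.p.\ all $Q_f$ are balanced on $S$.
\end{enumerate}
The bound $\kappa$ depends only on $N$. The algorithm may abort, but w.h.p.\ it does not.
\end{theorem}

\subsection{Clustering by Random Walks}

Let $A$ be a graph of maximum degree at most $z$ on a set $U$ of at most $N$ vertices. The \emph{lazy walk} on $A$ crosses each incident non-loop edge with probability $1/(2z)$, and otherwise stays put. Its transition matrix $P$ is symmetric. Let $p_u^\tau$ be its distribution after $\tau$ steps from $u$.

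\begin{lemma}\label{lem:cluster}
In time $\tO(|U|)$, we can compute a length $\tau<\ell$ and a partition of $U$ into clusters with at most $|U|$ edges between clusters. W.h.p.\ the algorithm does not abort, and $\|p_u^\tau-p_v^\tau\|_1\le1/2$ whenever $u$ and $v$ share a cluster.
\end{lemma}

\begin{proof}
For an edge $e=uv$, let $\delta_\tau(e)=\|p_u^\tau-p_v^\tau\|_1$. List the neighbors of $u$ along non-loop edges with multiplicity, and pad the list with copies of $u$ to obtain $u_1,\dots,u_z$. Then $p_u^{\tau+1}=\frac1z\sum_i(p_u^\tau+p_{u_i}^\tau)/2$, and each vertex occurs $z$ times in all lists together. Concavity of $h$ and \eqref{eq:pinsker} give
\[
\sum_uh(p_u^{\tau+1})\ \ge\ \sum_uh(p_u^\tau)+\frac1{4z}\sum_e\delta_\tau(e)^2 .
\]
Entropies lie in $[0,\lambda]$. So for a uniformly random $\tau\in\{0,\dots,\ell-1\}$,
\begin{equation}\label{eq:close}
\E\sum_e\delta_\tau(e)^2\le 4z\lambda|U|/\ell .
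\end{equation}

Pick such a $\tau$. For $j=1,\dots,R$, draw a vector $g_j\in\mathbb{R}^U$ of independent Cauchy variables and a uniform $\theta_j\in[0,1)$. Compute $P^\tau g_j$ by $\tau$ multiplications, and give $u$ the $j$-th label
\[
\lfloor 2(P^\tau g_j)(u)+\theta_j\rfloor=\lfloor 2\langle p_u^\tau,g_j\rangle+\theta_j\rfloor .
\]
Two vertices share a cluster if all their $R$ labels agree.

If $\|p_u^\tau-p_v^\tau\|_1=\delta$, the $j$-th labels of $u$ and $v$ differ with probability $\E\min\{1,2\delta|Z|\}$. For $\delta>1/2$, this is at least $1/2$, so such a pair shares a cluster with probability at most $2^{-R}$. For every $\delta$, it is at most $\E\sqrt{2\delta|Z|}=2\sqrt\delta$. Now use $\sqrt\delta\le\alpha+\delta^2/\alpha^3$ with $\alpha=1/(4Rz)$. Since $A$ has at most $z|U|/2$ edges, \eqref{eq:close} bounds the expected number of edges between clusters by
\[
2R\Big(\frac{\alpha z|U|}2+\frac{4z\lambda|U|}{\ell\alpha^3}\Big)=\frac{|U|}4+\frac{|U|}4 .
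\]
By Markov's inequality, a trial cuts at most $|U|$ edges with probability at least $1/2$. We make $R$ independent trials and return the first that does, aborting if there is none. W.h.p.\ no trial puts a pair with $\delta>1/2$ into one cluster.\footnote{Numbers with $O(\log N)$ bits suffice. W.h.p.\ all Cauchy variables are at most $\mathrm{poly}(N)$ in absolute value, and can be generated to within any error $1/\mathrm{poly}(N)$. Multiplication by $P$ does not amplify errors. As $\theta_j$ is uniform, w.h.p.\ no value lies within the accumulated error of an integer, so the computed labels equal the exact ones.}
\end{proof}

\subsection{Splitting a Weighted Graph}

\begin{lemma}\label{lem:split}
Let $H$ be a weighted graph of maximum degree at most $z$ on a set $U$ with $2\le|U|\le N$. In time $\tO(|U|)$, we can compute a partition of $U$ into parts of size at most $|U|/2$, a set of at most $4|U|$ \emph{deferred} edges, a subgraph $A\subseteq H$ on $U$, a \emph{core} $K\subseteq U$, and a length $\tau<\ell$, such that:
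\begin{enumerate}
\item every non-deferred edge between two parts has the form $f=vy$ with $y\in K$, is heavier than all edges of $A$, and is heavier than some edge $vy'$ with $y'\in K$, called its \emph{anchor};
\item w.h.p.\ the algorithm does not abort, and the lazy walk on $A$ has $\|p_y^\tau-p_{y'}^\tau\|_1\le1/2$ for all $y,y'\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ have $q$ edges, and let $H_i$ consist of the $i$ lightest. Let $\mathcal C_0$ be the partition into singletons. For $i\ge1$, let $\mathcal C_i$ be the clustering of $H_i$ from Lemma~\ref{lem:cluster}, computed when first needed. Call a cluster \emph{giant} if it has more than $|U|/2$ vertices.

If $\mathcal C_q$ has no giant, return it with $K=\emptyset$, and defer all edges between its clusters. Otherwise, binary search finds an $i$ such that $\mathcal C_i$ has no giant while $\mathcal C_{i+1}$ has a giant $K$. (This needs no monotonicity.) Let $A=H_{i+1}$, and take $\tau$ from $\mathcal C_{i+1}$. The parts are the nonempty sets among $U\setminus K$ and $K\cap Y$ for $Y\in\mathcal C_i$. Each has size at most $|U|/2$.

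An edge of $A$ between two parts is cut by $\mathcal C_i$, is cut by $\mathcal C_{i+1}$, or is the heaviest edge of $A$. Defer these at most $2|U|+1$ edges. Every other edge between two parts has an end in $K$. Call one such end its head, and the other end its tail. For each $v\in U$, defer the lightest edge with tail $v$, and make it the anchor of the other edges with tail $v$. In total, at most $3|U|+1$ edges are deferred.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:static}}\label{sec:construct}

The construction has layers $X=X_1\supseteq X_2\supseteq\cdots$. Layer $i$ provides the pseudo-cycles of $X_i\setminus X_{i+1}$.

\paragraph{Blocks.} Let $k=|X_i|>0$. Sort the $2k$ edge ends of $X_i$ by the position of their vertices in the Euler tour of $T$. Cut the list into $b=\lceil2k/z\rceil$ consecutive \emph{blocks} of at most $z$ ends each. The \emph{block graph} $H$ has the blocks as vertices and $X_i$ as edges, so its maximum degree is at most $z$.

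A block \emph{owns} the edges of $X_i$ with an end in it, and the edges of $T$ that the tour traverses between its first and its last end. Every edge is owned by at most two blocks of the layer, which can be found by binary search. Since a segment of the tour is a walk, a block owns the tree path between any two of its ends.

Let $r(B)$ be the vertex of the first end in block $B$. A step of $H$ from $B$ to $B'$ along an edge $uu'$ \emph{lifts} to the walk $T[r(B),u],\,uu',\,T[u',r(B')]$. In this way, every walk in $H$ lifts to a walk in $T\cup X_i$ that uses only edges owned by the blocks it visits.

\paragraph{Recursion.} If $b\ge2$, apply Lemma~\ref{lem:split} to $H$, and recursively to the subgraph induced by each part with at least two blocks. Every block takes part in at most $\lambda$ calls, and every non-loop edge is cut in exactly one call. Let $X_{i+1}$ be the set of all deferred edges. It is empty if $b=1$. Otherwise $b\le4k/z$, and so
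\[
|X_{i+1}|\le4b\lambda\le16\lambda k/z=k/2 .
\]
Hence there are at most $\lambda+1$ layers, and building them takes time $\tO(|X|)$.

\paragraph{Sampling.} Once all layers are built, consider each call with its output $(A,K,\tau)$. From every $y\in K$, sample $R$ independent lazy walks of length $\tau$ in $A$. Abort if some block is visited by more than $2R\ell$ walks of one call. Because $P$ is doubly stochastic, the expected number of walks visiting a block is at most $R(\tau+1)\le R\ell$. By a Chernoff bound, w.h.p.\ we do not abort.

\begin{claim}\label{clm:sample}
Fix a call, and a set $\mathcal S$ of blocks that does not depend on the sampled walks. W.h.p., for all $y,y'\in K$, the numbers of walks from $y$ and from $y'$ that end in $\mathcal S$ differ by less than $R/2$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:split}, the two expectations differ by at most $\frac R2\|p_y^\tau-p_{y'}^\tau\|_1\le R/4$. By Hoeffding's inequality, each number deviates from its expectation by $R/8$ or more with probability at most $2e^{-R/32}$.
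\end{proof}

\paragraph{The Pseudo-Cycles.} Let $f\in X_i\setminus X_{i+1}$. We define $R$ walks in $H$. If $f$ is a loop of $H$, each of them is just $f$. Otherwise, consider the call that cuts $f=vy$, and let $vy'$ be its anchor. The $j$-th walk consists of
\[
\text{the $j$-th walk from $y'$ reversed},\quad y'v,\quad f,\quad \text{the $j$-th walk from $y$}.
\]
Let $Q_f$ consist of the lifts of these $R$ walks, and let $W_f$ consist of all edges owned by the blocks they visit. By Lemma~\ref{lem:split}, $Q_f$ is a pseudo-cycle of $f$. Property~1 holds since $\tau<\ell$.

For Property~2, each block stores the list of all $f$ whose walks visit it. A block has at most $z$ loops. In each of its at most $\lambda$ calls, it plays the role of $v$ for at most $z$ edges, and it lies on at most $2R\ell$ sampled walks. Each sampled walk is used by at most $z+z^2$ pseudo-cycles, because its start is incident to at most $z$ edges, and each anchor serves at most $z$ edges. So all lists have length $\tO(1)$, and each edge has at most $2(\lambda+1)$ owners.

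For Property~3, the walks of a loop are closed. For the other edges, apply Claim~\ref{clm:sample} to $\mathcal S=\{B: r(B)\in S\}$. \qed

\section{Fully-Dynamic Algorithms via Pseudo-Cycles}

Until Section~\ref{sec:final}, the update sequence is fixed in advance and $G$ starts empty. Parallel edges are allowed, and a re-inserted edge counts as a new edge.

\subsection{Fully-Dynamic Minimum Spanning Tree}\label{sec:mst}

We add a permanent path of $n-1$ \emph{dummy} edges through all vertices, heavier than all \emph{real} edges, and maintain the MST of the resulting connected graph. Its real edges form the minimum spanning forest of $G$. Two vertices are connected in $G$ exactly if the heaviest edge on their tree path is real, and $G$ is connected exactly if the tree has no dummy edge. So connectivity needs no separate treatment.

Step $s$ handles the $s$-th update, and $T_s$ is the tree held after it; $T_0$ is the dummy path. A \emph{non-tree edge} is an edge of the current graph outside the current tree. The \emph{departing edge} $d_s$ is the deleted edge if step $s$ is a deletion. If it inserts an edge $g$, then $d_s$ is the heaviest edge of the cycle in $T_{s-1}+g$. An edge leaves the graph or the tree only by departing.

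To \emph{expose} an edge is to write it into a log under the current step. The \emph{pool} consists of the edges exposed in the current step and the three steps before it.

\paragraph{Jobs.} For every power of two $L\le N$ and every positive multiple $t$ of $L$, a \emph{job} $(L,t)$ starts after step $t$. Its input is the tree $T_t$, read from the stored history, and the set $X$ of edges that were exposed in steps $t-L+1,\dots,t$ and are non-tree edges after step $t$. It lives for $9L$ steps.
\begin{itemize}
\item In steps $t+1,\dots,t+L$, it collects $X$ and runs Theorem~\ref{thm:static} with fresh coins, spreading the work evenly.
\item In each step $s=t+L+1,\dots,t+9L$, it \emph{processes} $d_s$, and also $d_{s-L}$ if $s\le t+2L$. To process $d$ is to expose all $f\in X$ with $d\in W_f$.
\end{itemize}
Thus in every step $s\ge t+2L$, the job has caught up with all of $d_{t+1},\dots,d_s$. We call $Q_f$ \emph{intact} in step $s$ if none of these edges lies in $W_f$. In that case,
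\begin{equation}\label{eq:intact}
\text{every edge of $Q_f$ is still present, and lies in $T_{s-1}\cap T_s$ or is no heavier than $f$.}
\end{equation}

\paragraph{Algorithm Description.} Step $s$ proceeds as follows.
\begin{enumerate}
\item Find $d_s$. If the update inserts $g$, expose $g$ and $d_s$.
\item Let the jobs process their departing edges.
\item If $g$ is inserted, set $T_s=T_{s-1}+g-d_s$. If a tree edge is deleted, replace it by the lightest pool edge that is still present and crosses its cut.
\item Let the jobs do their share of the remaining work.
\end{enumerate}
The algorithm reports failure and stops if a job aborts, or if item~3 finds no replacement.

\paragraph{Correctness of the Algorithm.} The following invariant holds for every outcome of the coins.

\begin{claim}\label{clm:guard}
In step $s$, from the end of item~2 on, every non-tree edge $f$ outside the pool has an intact pseudo-cycle in a job $(L,t)$ with $t+3L<s<t+8L$.
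\end{claim}
\begin{proof}
An edge is exposed whenever it becomes a non-tree edge. So if $\sigma\le s-4$ is the last step in which $f$ was exposed, then $f$ has been a non-tree edge ever since that step. Choose the power of two $L$ with $4L\le s-\sigma<8L$, and the multiple $t$ of $L$ with $\sigma\le t<\sigma+L$. Then $t+3L<s<t+8L$, and $f$ is in the input of job $(L,t)$. This job has processed $d_{t+1},\dots,d_s$ without exposing $f$, so $Q_f$ is intact.
\end{proof}

The true minimum spanning trees are determined by the update sequence, and their edges have $O(N^2)$ cuts in total. Let $\mathcal G$ be the event that no job aborts, and that every pseudo-cycle of every job is balanced on both sides of all these cuts. Applying Theorem~\ref{thm:static} to each job, conditioned on its input, shows that $\mathcal G$ holds w.h.p.

\begin{lemma}\label{lem:mst}
If $\mathcal G$ holds, no failure is reported and every $T_s$ is the true MST.
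\end{lemma}
\begin{proof}
By induction, it suffices to consider a step $s$ that deletes an edge $e\in T_{s-1}$. Let $f$ be the lightest remaining edge across the cut of $e$. We must show that $f$ is in the pool. If it is not, it has an intact pseudo-cycle $Q_f$ by Claim~\ref{clm:guard}. By \eqref{eq:intact} and the choice of $f$, the only edge of $Q_f$ that crosses the cut is $f$. So the left side of \eqref{eq:flow} is $\pm R$, contradicting that $Q_f$ is balanced.
\end{proof}

\paragraph{Runtime Analysis.} In any step, at most $9(\lambda+1)$ jobs are alive, and each processes at most two edges. So at most $\rho=2+18(\lambda+1)\kappa=\tO(1)$ edges are exposed per step. Hence the pool has at most $4\rho$ edges, and job $(L,t)$ reads at most $\rho L$ log entries. Its construction takes time $\tO(\rho L)$, which is $\tO(1)$ per step. Every step therefore takes $\tO(1)$ time, whatever the coins.

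\subsection{Reporting Failures}\label{sec:report}

If $\mathcal G$ fails, the algorithm above might choose a wrong replacement without noticing. We prevent this by checking each core with a copy of the same algorithm.

\paragraph{The Checks.} In a job, call a block \emph{damaged} once the job has processed an edge that the block owns. Consider a call of Lemma~\ref{lem:split} with output $(A,K,\tau)$ and $K\ne\emptyset$. Let $A^\circ$ be $A$ without the edges incident to damaged blocks. Call $y\in K$ \emph{alive} if its $R$ sampled walks visit no damaged block.

The job runs a fresh copy of the algorithm of Section~\ref{sec:mst} on $A^\circ$, with parameter $3N$ and without any checks of its own. Whatever its coins, such a copy either reports failure or holds a forest contained in $A^\circ$. We store this forest in an Euler tour tree and mark the alive vertices. After the construction, and whenever a block of the call is damaged, we check that the tree of one alive vertex contains all alive vertices, if there are any. We report failure if it does not, or if the copy reports failure.

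Loading all copies of a job takes time $\tO(|X|)$ and is part of its construction. A processed edge damages $\tO(1)$ blocks. Each of them takes part in at most $\lambda$ calls, has at most $z$ edges, and lies on $\tO(1)$ sampled walks. So a step still takes $\tO(1)$ time.

\begin{lemma}\label{lem:report}
With the checks, $T_s$ is the true MST until a failure is reported, and w.h.p.\ no failure is reported.
\end{lemma}
\begin{proof}
For the first statement, let $e$ and $f$ be as in the proof of Lemma~\ref{lem:mst}, and suppose again that $Q_f$ is intact. We find a closed walk through $f$ in the block graph. If $f$ is a loop, take $f$ itself. Otherwise let $f=vy$ have anchor $vy'$. Since $Q_f$ is intact, $v$ is undamaged and $y,y'$ are alive. The checks have passed, so $A^\circ$ contains a path from $y$ to $y'$, which we close with the anchor and $f$.

In both cases, the walk visits only undamaged blocks. So its lift traverses $f$ once, and otherwise uses only edges of $T_{s-1}-e$ and present edges lighter than $f$. This is a closed walk that crosses the cut of $e$ exactly once, which is impossible.

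For the second statement, Lemma~\ref{lem:mst} handles the failures of Section~\ref{sec:mst}. Until the first report, the departing edges are those of the true MSTs, and so are fixed in advance. Given the layers of a job, the successive graphs $A^\circ$ therefore depend neither on the sampled walks nor on the coins of the copies. By Lemma~\ref{lem:mst}, w.h.p.\ every copy maintains a maximal spanning forest of its $A^\circ$. A check can then fail only if some component $\mathcal S$ of $A^\circ$ contains an alive vertex $y$ and misses an alive vertex $y'$. The walks of alive vertices are walks in $A^\circ$, so all $R$ walks from $y$ end in $\mathcal S$ and none from $y'$ does. By Claim~\ref{clm:sample}, w.h.p.\ this happens for no call, step, or component.
\end{proof}

\subsection{Fully-Dynamic 2-Edge Connectivity}\label{sec:two}

Call a tree edge \emph{covered} if a real non-tree edge crosses its cut. The covered edges are exactly the real tree edges that are not bridges of $G$. Thus $u$ and $v$ are $2$-edge connected if and only if all edges of $T_s[u,v]$ are covered, and $G$ is $2$-edge connected if and only if all edges of $T_s$ are.

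\paragraph{Counters.} We run the algorithm of Section~\ref{sec:mst} and give each edge a counter, which is kept in the top tree while the edge is a tree edge. A pseudo-cycle $Q$ \emph{claims} an edge $e$ if $|\varphi_Q(e)|\ge R/2$. To \emph{activate} $Q$ is to add $1$ to the counters of all edges it claims. To \emph{deactivate} it is to undo this.

Job $(L,t)$ activates the intact pseudo-cycles of its real edges during steps $t+2L+1,\dots,t+3L$, going through $\rho$ edges of $X$ per step in item~4. It deactivates $Q_f$ as soon as it processes an edge of $W_f$; this happens in item~2, before the tree changes. It deactivates all remaining ones during its last $L$ steps, again $\rho$ per step. So after each step, all active pseudo-cycles are intact, and those that Claim~\ref{clm:guard} provides for real edges are active.

\paragraph{Implementing the Queries.} For each real non-tree edge in the pool, add $1$ to the counters on its tree path. Answer yes if the minimum counter on $T_s[u,v]$, or on all of $T_s$ for the global query, is positive. Then undo the additions.

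\begin{lemma}\label{lem:two}
If $\mathcal G$ holds, then during a query, an edge $e\in T_s$ has a positive counter if and only if it is covered.
\end{lemma}
\begin{proof}
Suppose that $e$ is not covered. Then the pool adds nothing to its counter. By \eqref{eq:intact}, every edge of an active pseudo-cycle $Q$ is a tree edge or a real edge of the current graph. So no edge of $Q$ other than $e$ crosses the cut of $e$. By \eqref{eq:flow} and balance, $|\varphi_Q(e)|<R/2$, and $Q$ does not claim $e$.

Suppose that $e$ is covered, and let $f$ be the lightest non-tree edge across its cut. Then $f$ is real. If $f$ is in the pool, it adds $1$ to the counter of $e$. Otherwise $f$ has an active pseudo-cycle $Q$. By \eqref{eq:intact}, no edge of $Q$ other than $e$ and $f$ crosses the cut. By \eqref{eq:flow} and balance, $|\varphi_Q(e)\pm R|<R/2$ for one choice of sign, so $Q$ claims $e$.
\end{proof}

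\paragraph{Runtime Analysis.} A pseudo-cycle $Q$ of job $(L,t)$ consists of $\tO(1)$ edges of $X$ and $\tO(1)$ paths of $T_t$. Whenever we activate or deactivate $Q$, these paths are still paths of the current tree. Their ends, together with the pairwise lowest common ancestors of the ends, cut them into $\tO(1)$ segments on each of which $|\varphi_Q|$ is constant. So the claimed edges form $\tO(1)$ single edges and tree paths, which we can find and update in $\tO(1)$ time. Each step activates or deactivates $\tO(1)$ pseudo-cycles, and a query handles at most $4\rho$ pool edges. Both take $\tO(1)$ time.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

For a fixed sequence of at most $N-n$ updates, the theorem follows from Lemmas~\ref{lem:report} and~\ref{lem:two} and the runtime analyses. The outputs are the minimum spanning forest and the yes/no answers, all determined by the operations so far. So Observation~\ref{obs:adaptive} extends the result to adaptive adversaries. An initial graph with $m$ edges is loaded by insertions in time $\tO(n+m)$.

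For sequences of unbounded length, start a new instance with $N=4n^2$ and fresh coins every $n^2$ updates. It spends $n^2$ updates catching up. It first builds its dummy path, and then visits one vertex pair per update, copying the edge there if one is present. It receives all updates to pairs it has already visited. It then provides the outputs for the next $n^2$ updates and is discarded. At most two instances run at a time. When analyzing one instance, we regard the older ones as part of the adversary. Hence at every update, the instance in service is correct w.h.p., whatever happened before it was started. \qed

\end{document}
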